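\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\CTCS}{\operatorname{CTCS}}
\newcommand{\DTCS}{\operatorname{DTCS}}

\begin{document}

\title[Leaf height by partial fractions]
{The Critical Beta-splitting Random Tree: Leaf Height by Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean height of a random leaf in the critical beta-splitting tree has a complete asymptotic expansion, due to Aldous and Janson, whose exponents involve the negative roots of $\psi(s)=\psi(1)$. The existing proofs pass to an infinite exchangeable fragmentation, and then use Mellin transforms or the potential theory of subordinators. We give a short proof that starts from the defining recurrence and uses only real calculus. Binomial coefficients diagonalize the recurrence, and the roots enter through the partial fraction decomposition of a rational function. The same two steps give the mean hop-height, the mean length of the tree, and the moment generating function and variance of the leaf height.
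\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Binomial transform, digamma function, Markov chain, partial fractions, random tree.

\noindent MSC 60C05; 05C05, 41A60, 60J27.

\tableofcontents

\section{Introduction}

\subsection{The tree model}
Write $h_m:=\sum_{k=1}^m 1/k$. The critical beta-splitting tree, introduced in \cite{Aldous}, is grown from a single \emph{clade} of $n$ leaves. Each clade of size $\ell\ge2$ breaks, independently of the others, into a left part of size $i$ and a right part of size $\ell-i$, with probability
\begin{equation}\label{q}
q(\ell,i)=\frac{\ell}{2h_{\ell-1}}\cdot\frac1{i(\ell-i)},\qquad 1\le i\le \ell-1 .
\end{equation}
Clades of size $1$ do not break. If every split takes one unit of time, the resulting tree is called $\DTCS(n)$. If a clade of size $\ell$ instead waits an exponential time of rate $h_{\ell-1}$ before splitting, it is called $\CTCS(n)$. See \cite{AJ2} for a survey.

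\subsection{Leaf heights}
Choose a leaf uniformly at random. Its \emph{height} $D_n$ is the time at which it becomes a singleton in $\CTCS(n)$, and its \emph{hop-height} $L_n$ is the number of splits needed for this.

We keep track of the number $m$ of \emph{other} leaves in the clade of the chosen leaf. At the next split, this number drops by $k$ with probability
\[
2\,\frac{m+1-k}{m+1}\,q(m+1,m+1-k)=\frac1{k\,h_m}.
\]
So in continuous time it is the Markov chain with transitions
\begin{equation}\label{chain}
m\longrightarrow m-k\quad\text{at rate }1/k,\qquad 1\le k\le m,
\end{equation}
started at $n-1$ and absorbed at $0$. Up to a shift by $1$, this is the \emph{harmonic descent chain} of \cite{AJL,AP}. Its absorption time is $D_n$, and its number of jumps is $L_n$.

\subsection{Summary of results}
Our purpose is to give an elementary proof of the following theorem. Here $\psi=\Gamma'/\Gamma$, $\gamma$ is Euler's constant, and $s_1>s_2>\cdots$ are the negative solutions of $\psi(s)=\psi(1)$. The symbol $\sim$ is explained in Section~\ref{SSasy}.

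\begin{theorem}\label{TD}
For every $n\ge2$,
\begin{equation}\label{Dexact}
\E[D_n]=\frac{h_{n-1}}{\zeta(2)}+\frac{\zeta(3)}{\zeta(2)^2}
-\sum_{i=1}^\infty\frac{\Gamma(1+|s_i|)}{\psi'(s_i)}\,\frac{\Gamma(n)}{\Gamma(n+1+|s_i|)} .
\end{equation}
As $n\to\infty$,
\begin{equation}\label{Dasy}
\E[D_n]\sim\frac6{\pi^2}\log n+\sum_{i=0}^\infty c_in^{-i}
+\sum_{j=1}^\infty\sum_{k=1}^\infty c_{j,k}\,n^{-|s_j|-k},
\end{equation}
where
\[
c_0=\frac{\zeta(3)}{\zeta(2)^2}+\frac{\gamma}{\zeta(2)},\qquad c_1=-\frac3{\pi^2},
\]
and the other coefficients are given by \eqref{coeffs}.
\end{theorem}

The proof is completed in Section~\ref{SD}. Aldous and Pittel \cite{AP} obtained the first three terms of \eqref{Dasy}, without a closed form for $c_0$. The full expansion is the main theorem of Aldous and Janson \cite[Theorem~1.1]{AJ4}. They use the consistency of the trees $\CTCS(n)$ and Kingman's paintbox to write $\E[D_n]$ as an integral against a measure whose Mellin transform is known. They then finish in two ways, by Mellin inversion and by a Parseval formula, each followed by a shift of contour.

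The exact formula \eqref{Dexact} is due to Chorbadzhiyska, Minchev and Savov \cite[Theorem~2.5]{CMS}, who treat a whole range of beta-splitting models. Theirs is the closest earlier work. They also start from the infinite fragmentation, and they expand the potential measure of its tagged subordinator using the theory of meromorphic subordinators \cite{KKP} and special Bernstein functions.

The proof below needs no limit tree, subordinator, integral transform or complex variable. It consists of a binomial identity (Lemma~\ref{Leigen}) and a passage to the limit in the partial fractions of a rational function (Lemma~\ref{Lpf}). These two steps also give the next results with little more work.

\begin{theorem}\label{TL}
For every $n\ge2$,
\begin{multline}\label{Lexact}
\E[L_n]=\frac3{\pi^2}h_{n-1}^2+\frac{\zeta(3)}{\zeta(2)^2}h_{n-1}
+\frac{\zeta(3)^2}{\zeta(2)^3}+\frac1{10}-\frac3{\pi^2}\psi'(n)\\
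+\sum_{i=1}^\infty\frac{\Gamma(1+|s_i|)}{(1+|s_i|)\psi'(s_i)}\,\frac{\Gamma(n)}{\Gamma(n+1+|s_i|)} .
\end{multline}
As $n\to\infty$, with computable coefficients,
\begin{multline}\label{Lasy}
\E[L_n]\sim\frac3{\pi^2}\log^2n+c_0\log n+b_0\\
+\sum_{k=1}^\infty(a_k\log n+b_k)n^{-k}
+\sum_{j=1}^\infty\sum_{k=1}^\infty b_{j,k}\,n^{-|s_j|-k},
\end{multline}
where
\[
b_0=\frac{3\gamma^2}{\pi^2}+\frac{\zeta(3)}{\zeta(2)^2}\gamma+\frac{\zeta(3)^2}{\zeta(2)^3}+\frac1{10}.
\]
\end{theorem}

This is proved in Section~\ref{SSL}. The expansion \eqref{Lasy} is \cite[Theorem~1.2]{AJ4}, and \eqref{Lexact} appears in \cite[Theorem~8.1]{AJ4} as an asymptotic series. The mean length of the tree is treated in the same way in Section~\ref{SSlength}.

For $z<1$, let $\rho(z)$ be the solution in $(-1,1)$ of $\psi(1+\rho)-\psi(1)=z$, and put
\[
C(z):=\frac{-z\,\Gamma(-\rho(z))}{\psi'(1+\rho(z))},\qquad C(0):=1 .
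\]
Let $\sigma_*\doteq1.457$ be the solution in $(1,2)$ of $\psi(1-\sigma)=\psi(2)$.

\begin{theorem}\label{Tmgf}
Uniformly for all real $z<1$,
\begin{equation}\label{mgf1}
\E[e^{zD_n}]=C(z)\frac{\Gamma(n)}{\Gamma(n-\rho(z))}+O(n^{-\sigma_*}).
\end{equation}
Uniformly for $z$ in compact subsets of $(-\infty,1)$,
\begin{equation}\label{mgf2}
\E[e^{zD_n}]=C(z)\,n^{\rho(z)}\Bigl(1+O\bigl(n^{-\min(1,\,\sigma_*+\rho(z))}\bigr)\Bigr).
\end{equation}
\end{theorem}

We prove this in Section~\ref{SSmgf}, from the exact series \eqref{mgfexact}. It is \cite[Theorem~1.4]{AJ4}, where the uniformity in \eqref{mgf1} is stated for $z<1-\delta$. The central limit theorem and the large deviation estimates of \cite[Theorems~1.5 and~1.6]{AJ4} are deduced there from \eqref{mgf2} by standard arguments, which we do not repeat.

\begin{theorem}\label{Tvar}
As $n\to\infty$,
\begin{equation}\label{var}
\var[D_n]=\frac{2\zeta(3)}{\zeta(2)^3}(\log n+\gamma)
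+\frac{5\zeta(3)^2}{\zeta(2)^4}-\frac{18}{5\pi^2}+O\Bigl(\frac1n\Bigr).
\end{equation}
\end{theorem}

This is proved in Section~\ref{SSvar}. With the error term $O(n^{-1}\log n)$ it is \cite[Theorem~1.3]{AJ4}.

\subsection{Outline of paper}
Section~\ref{Sprel} fixes notation and records a few standard formulas. Section~\ref{Scentral} contains the two lemmas, and Section~\ref{SD} combines them to prove Theorem~\ref{TD}. The later sections are not needed for that theorem. They apply the same argument to the other quantities.

\section{Preliminaries}\label{Sprel}

Throughout, $m=n-1$ and $h_m^{(p)}:=\sum_{k=1}^mk^{-p}$. All variables are real.

\subsection{Asymptotic expansions}\label{SSasy}
We write $f(n)\sim\sum\cdots$ if the following holds for every $K$: all but finitely many terms of the series are $O(n^{-K})$, and the sum of the remaining terms is $f(n)+O(n^{-K})$. Thus, when the terms are listed in decreasing order of magnitude, each partial sum has an error of the order of the first nonzero term left out.

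We use three classical expansions \cite[5.11.2, 5.11.13, 5.15.8]{NIST}:
\begin{gather}
h_{n-1}\sim\log n+\gamma-\frac1{2n}-\sum_{k=1}^\infty\frac{B_{2k}}{2k}n^{-2k},\label{hasy}\\
\frac{\Gamma(n)}{\Gamma(n+r)}\sim\sum_{k=0}^\infty g_k(r)\,n^{-r-k},\label{gasy}\\
\psi'(n)=\zeta(2)-h^{(2)}_{n-1}\sim\frac1n+\frac1{2n^2}+\sum_{k=1}^\infty B_{2k}n^{-2k-1}.\label{pasy}
\end{gather}
Here $B_{2k}$ are the Bernoulli numbers, $r$ is fixed, and the $g_k$ are explicit polynomials with $g_0=1$. The last expansion is not needed for Theorem~\ref{TD}.

\subsection{The digamma function}\label{SSpsi}
By \cite[5.7.6]{NIST}, the function $H(x):=\psi(1+x)-\psi(1)$ satisfies
\begin{equation}\label{H}
H(x)=\sum_{k=1}^\infty\Bigl(\frac1k-\frac1{k+x}\Bigr),\qquad
H'(x)=\sum_{k=1}^\infty\frac1{(k+x)^2}.
\end{equation}
In particular $H(j)=h_j$ for integers $j\ge0$, and near $0$,
\begin{equation}\label{Htaylor}
H(x)=\zeta(2)x-\zeta(3)x^2+\zeta(4)x^3-\cdots .
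\end{equation}

By \eqref{H}, $H$ increases strictly from $-\infty$ to $+\infty$ on each of the intervals
\[
I_0:=(-1,\infty),\qquad I_i:=(-i-1,-i)\quad(i\ge1).
\]
For $i\ge1$, let $-r_i$ be the zero of $H$ in $I_i$, and let $w_i:=1/H'(-r_i)$. In the notation of the introduction,
\begin{equation}\label{rs}
r_i=1+|s_i|,\qquad w_i=1/\psi'(s_i).
\end{equation}
The single term $k=i$ in \eqref{H} shows that $H'>1$ on $I_i$. Hence
\begin{equation}\label{bounds}
i<r_i<i+1,\qquad 0<w_i<1\qquad(i\ge1).
\end{equation}

\subsection{Alternating binomial sums}
For a function $\varphi=\varphi(x)$ defined on the positive integers, let
\[
S_m[\varphi]:=\sum_{j=1}^m(-1)^{j-1}\binom mj\varphi(j),\qquad S_0[\varphi]=0 .
\]
For $r\notin\{0,-1,-2,\dots\}$, the beta function is
\begin{equation}\label{beta}
B(r,n):=\frac{\Gamma(r)\Gamma(n)}{\Gamma(n+r)}=\frac{m!}{r(r+1)\cdots(r+m)}
=\sum_{j=0}^m\binom mj\frac{(-1)^j}{j+r},
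\end{equation}
the last expression being its partial fraction decomposition in $r$. Thus, for $m\ge1$,
\begin{equation}\label{S1}
S_m[1]=1,\qquad
S_m\Bigl[\frac1{x+r}\Bigr]=\frac1r-B(r,n),\qquad
S_m\Bigl[\frac{x}{r(x+r)}\Bigr]=B(r,n),
\end{equation}
where the third formula follows from the first two because $\frac{x}{r(x+r)}=\frac1r-\frac1{x+r}$. Since $rB(r,n)=\prod_{k=1}^m(1+r/k)^{-1}$, expanding the second formula in powers of $r$ gives
\begin{equation}\label{S2}
S_m[1/x]=h_m,\qquad S_m[1/x^2]=\tfrac12\bigl(h_m^2+h_m^{(2)}\bigr).
\end{equation}

\section{The central idea}\label{Scentral}

\subsection{Solving the recurrence}
For a sequence $f$ on $\{0,1,2,\dots\}$, define
\[
(Af)(m):=\sum_{k=1}^m\frac{f(m)-f(m-k)}k .
\]
So $-A$ is the generator of the chain \eqref{chain}. Its eigenvectors are the binomial coefficients.

\begin{lemma}\label{Leigen}
Let $j\ge0$ and $f(m)=\binom mj$. Then $Af=h_jf$.
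\end{lemma}

\begin{proof}
Both sides vanish for $m<j$, so let $m\ge j$. Differentiating the binomial series $(1-t)^{-a-1}=\sum_{l\ge0}\binom{a+l}lt^l$ with respect to $a$, at $a=j$, gives
\[
(1-t)^{-j-1}\sum_{k\ge1}\frac{t^k}k=\sum_{l\ge0}(h_{j+l}-h_j)\binom{j+l}{j}t^l .
\]
The coefficients of $t^{m-j}$ yield $\sum_{k=1}^m\frac1k\binom{m-k}j=(h_m-h_j)\binom mj$, which is the claim.
\end{proof}

\begin{proposition}\label{Psolve}
Let $z<1$. The only sequence with $f(0)=0$ and
\[
(Af)(m)-zf(m)=S_m[\varphi]\qquad(m\ge1)
\]
is $f(m)=S_m[\varphi/(H-z)]$.
\end{proposition}

\begin{proof}
This sequence is a solution by Lemma~\ref{Leigen} and linearity, since $H(j)=h_j$. The $m$th equation determines $f(m)$ from the earlier values, because the coefficient of $f(m)$ is $h_m-z>0$.
\end{proof}

Take $f(m)=\E[D_{m+1}]$. Then $f(0)=0$, and conditioning on the first jump gives
\[
f(m)=\frac1{h_m}+\sum_{k=1}^m\frac{f(m-k)}{k\,h_m}\qquad(m\ge1).
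\]
This says that $(Af)(m)=1=S_m[1]$. Hence
\begin{equation}\label{Dalt}
\E[D_n]=S_m[1/H].
\end{equation}

\begin{remark}
The identity in the proof of Lemma~\ref{Leigen} is classical \cite[(7.43)]{GKP}, as is the use of binomial transforms to solve splitting recurrences \cite[Section~5.2.2]{Knuth}. Formula \eqref{Dalt} is obtained in \cite[Remark~4.3]{AJ4} as a by-product of the limit tree, but is not used there. The traditional way to estimate such a sum is Rice's contour integral \cite{FS}, which Svihla \cite{Svihla} has applied to the analogous sum in \cite{AJ4} for the occupation probabilities of the chain. We shall instead split $1/H$ into pieces on which $S_m$ is known exactly.
\end{remark}

\subsection{Partial fractions}

\begin{lemma}\label{Lpf}
For $x>-1$, $x\neq0$,
\begin{equation}\label{pf}
\frac1{xH(x)}=\frac1{\zeta(2)\,x^2}+\frac{\zeta(3)}{\zeta(2)^2\,x}
-\sum_{i=1}^\infty\frac{w_i}{r_i(x+r_i)} .
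\end{equation}
\end{lemma}

\begin{proof}
Cut off the series \eqref{H} after $N$ terms:
\[
H_N(x):=\sum_{k=1}^N\Bigl(\frac1k-\frac1{k+x}\Bigr)
=x\sum_{k=1}^N\frac1{k(k+x)}=\frac{x\,p_N(x)}{(x+1)\cdots(x+N)},
\]
where $p_N$ is a polynomial of degree $N-1$. For $1\le i\le N-1$, the function $H_N$ increases from $-\infty$ to $+\infty$ on $I_i$, with $H_N'>1$. So it has a zero $-r_{i,N}\in I_i$, and $w_{i,N}:=1/H_N'(-r_{i,N})$ lies in $(0,1)$. These $N-1$ points account for all the zeros of $p_N$.

The rational function $1/(xH_N(x))$ therefore vanishes at infinity, and its poles are a double pole at $0$ and simple poles at the points $-r_{i,N}$. Since $H_N(x)=h_N^{(2)}x-h_N^{(3)}x^2+O(x^3)$ near $0$, its partial fraction decomposition is
\begin{equation}\label{pfN}
\frac1{xH_N(x)}=\frac1{h_N^{(2)}x^2}+\frac{h_N^{(3)}}{(h_N^{(2)})^2\,x}
-\sum_{i=1}^{N-1}\frac{w_{i,N}}{r_{i,N}(x+r_{i,N})} .
\end{equation}

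Let $N\to\infty$. On compact subsets of $I_i$ we have $H_N\to H$ and $H_N'\to H'$ uniformly. For small $\varepsilon>0$ we have $H(-r_i-\varepsilon)<0<H(-r_i+\varepsilon)$, and so the same holds for $H_N$ when $N$ is large. Hence $r_{i,N}\to r_i$, and then $w_{i,N}\to w_i$. For $i\ge2$, the $i$th term of the sum in \eqref{pfN} lies between $0$ and $1/(i(i-1))$, whatever $N$ is. Dominated convergence gives \eqref{pf}.
\end{proof}

\begin{remark}
The expansion \eqref{pf} is a rearrangement of the case $\beta=-1$ of the Mittag-Leffler expansion in \cite[Theorem~2.4]{CMS}. Approximation by rational functions whose zeros and poles interlace is an old device from the theory of Pick functions. Here the extra factor $1/x$ makes the terms $O(i^{-2})$, so that no part of that theory is required.
\end{remark}

\section{The expected leaf height $\E[D_n]$}\label{SD}

\begin{proof}[Proof of Theorem~\ref{TD}]
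Multiply \eqref{pf} by $x$ and apply $S_m$. This can be done term by term, since $S_m$ involves only the values at $x=1,\dots,m$. By \eqref{Dalt}, \eqref{S1} and \eqref{S2},
\begin{equation}\label{DB}
\E[D_n]=\frac{h_{n-1}}{\zeta(2)}+\frac{\zeta(3)}{\zeta(2)^2}-\sum_{i=1}^\infty w_iB(r_i,n).
\end{equation}
In view of \eqref{rs}, this is \eqref{Dexact}.

To bound the tails of the series, write \eqref{beta}, for $r>0$ and $n\ge2$, as
\begin{equation}\label{Q}
B(r,n)=\frac{Q_n(r)}{r(r+1)},\qquad Q_n(r):=\prod_{k=2}^{n-1}\frac k{k+r}.
\end{equation}
The product $Q_n(r)$ is nonincreasing in $r$, and for fixed $r$ it is $O(n^{-r})$ by \eqref{gasy}. So by \eqref{bounds}, for every fixed $M\ge1$,
\begin{equation}\label{tail}
\sum_{i=M}^\infty B(r_i,n)\le Q_n(r_M)\sum_{i=M}^\infty\frac1{i(i+1)}
=\frac{Q_n(r_M)}M=O(n^{-r_M}).
\end{equation}
Since $0<w_i<1$, the terms with $i\ge M$ contribute $O(n^{-r_M})$ to \eqref{DB}, and $r_M>M$ is as large as we please. Substituting \eqref{hasy} and \eqref{gasy} in the finitely many other terms gives \eqref{Dasy}, with $c_0$ and $c_1$ as stated and, for $j,k\ge1$,
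\begin{equation}\label{coeffs}
c_{2k}=-\frac{B_{2k}}{2k\,\zeta(2)},\qquad c_{2k+1}=0,\qquad
c_{j,k}=-w_j\,\Gamma(r_j)\,g_{k-1}(r_j).
\end{equation}
This proves the theorem.
\end{proof}

\section{Other expectations}

\subsection{The expected hop-height $\E[L_n]$}\label{SSL}

\begin{proof}[Proof of Theorem~\ref{TL}]
For $f(m)=\E[L_{m+1}]$, conditioning on the first jump gives $(Af)(m)=h_m=S_m[1/x]$. By Proposition~\ref{Psolve},
\begin{equation}\label{Lalt}
\E[L_n]=S_m\Bigl[\frac1{xH(x)}\Bigr].
\end{equation}
Hence \eqref{pf}, \eqref{S1} and \eqref{S2} give
\[
\E[L_n]=\frac{h_m^2+h_m^{(2)}}{2\zeta(2)}+\frac{\zeta(3)}{\zeta(2)^2}h_m
-\sum_{i=1}^\infty\frac{w_i}{r_i^2}+\sum_{i=1}^\infty\frac{w_i}{r_i}B(r_i,n).
\]
To evaluate the first series, let $x\to0$ in \eqref{pf} and use \eqref{Htaylor}:
\[
-\sum_{i=1}^\infty\frac{w_i}{r_i^2}=\frac{\zeta(3)^2}{\zeta(2)^3}-\frac{\zeta(4)}{\zeta(2)^2}
=\frac{\zeta(3)^2}{\zeta(2)^3}-\frac25 .
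\]
Together with $h_m^{(2)}=\zeta(2)-\psi'(n)$, this proves \eqref{Lexact}. The expansion \eqref{Lasy} now follows from \eqref{tail} and \eqref{hasy}--\eqref{pasy}.
\end{proof}

\subsection{The expected length of $\CTCS(n)$}\label{SSlength}
Let $\Lambda_n$ be the sum of the lifetimes of all clades of size at least $2$. The following series is given as an asymptotic expansion in \cite[Theorem~9.1]{AJ4}.

\begin{theorem}
For every $n\ge2$,
\begin{equation}\label{length}
\E[\Lambda_n]=\frac{6n}{\pi^2}-n\sum_{i=1}^\infty\frac{w_ir_i}{r_i-1}B(r_i,n).
\end{equation}
The terms with $i\ge M$ contribute $O(n^{-|s_M|})$, for each fixed $M\ge1$.
\end{theorem}

\begin{proof}
We have $\E[\Lambda_n]=1/h_{n-1}+2\sum_iq(n,i)\E[\Lambda_i]$. By \eqref{q}, the sequence $f(m)=\E[\Lambda_{m+1}]/(m+1)$ thus satisfies $(Af)(m)=1/(m+1)$ for $m\ge1$. This equals $S_m[x/(x+1)]$, by \eqref{S1} with $r=1$. So $f(m)=S_m[x/((x+1)H(x))]$.

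Multiply \eqref{pf} by $x$, and subtract from the resulting identity its limit as $x\downarrow-1$, where $1/H(x)\to0$. Multiplying the difference by $x/(x+1)$ gives
\[
\frac{x}{(x+1)H(x)}=\frac1{\zeta(2)}-\sum_{i=1}^\infty\frac{w_ir_i}{r_i-1}\cdot\frac{x}{r_i(x+r_i)} .
\]
Now \eqref{length} follows from \eqref{S1}, and the error bound from \eqref{tail}.
\end{proof}

\section{Moment generating function of $D_n$}

For real $z$ and $i\ge0$, let $-r_i(z)$ be the solution of $H(x)=z$ in $I_i$, and let $w_i(z):=1/H'(-r_i(z))$. Each $r_i(z)$ is smooth and decreasing in $z$, and \eqref{bounds} holds for every $z$, for the same reason as before. We have $r_1(1)=\sigma_*$. For $z<1$ we have $r_0(z)=-\rho(z)$, where $\rho(z)\in(-1,1)$ has the sign of $z$ because $H(0)=0$ and $H(1)=1$.

\subsection{An exact series}\label{SSmgf}

\begin{proposition}
For $n\ge2$ and $z<1$, $z\ne0$,
\begin{equation}\label{mgfexact}
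\E[e^{zD_n}]=-z\sum_{i=0}^\infty w_i(z)\,B(r_i(z),n).
\end{equation}
\end{proposition}

\begin{proof}
Conditioning on the first jump gives
\[
\E[e^{zD_{m+1}}]=\frac1{h_m-z}\sum_{k=1}^m\frac1k\E[e^{zD_{m+1-k}}]\qquad(m\ge1),
\]
and these expectations are finite by induction. So $f(m)=\E[e^{zD_{m+1}}]-1$ satisfies $f(0)=0$ and $(Af)(m)-zf(m)=z$ for $m\ge1$. By Proposition~\ref{Psolve},
\begin{equation}\label{mgfalt}
\E[e^{zD_n}]=1+z\,S_m[1/(H-z)].
\end{equation}

We now follow the proof of Lemma~\ref{Lpf}. The numerator of $H_N-z$ has degree $N$, since $h_N>z$. It has a zero in each of $I_0,\dots,I_{N-1}$; for $I_0$ this holds because $H_N$ increases there from $-\infty$ to $h_N$. These are all of its zeros, and none of them is $0$. So $1/(x(H_N(x)-z))$ vanishes at infinity and has only simple poles, located at $0$ and at these zeros. Decompose it into partial fractions and let $N\to\infty$. The zeros and the coefficients converge as before, the same bound $1/(i(i-1))$ applies, and we obtain
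\[
\frac1{x(H(x)-z)}=-\frac1{zx}-\sum_{i=0}^\infty\frac{w_i(z)}{r_i(z)(x+r_i(z))},\qquad x\ge1 .
\]
Multiply by $x$, substitute in \eqref{mgfalt}, and use \eqref{S1}.
\end{proof}

Separating the term $i=0$, we write \eqref{mgfexact} as
\begin{equation}\label{FR}
\E[e^{zD_n}]=F_n(z)-zR_n(z),
\end{equation}
where, with $\rho=\rho(z)$,
\begin{align}
F_n(z)&:=C(z)\frac{\Gamma(n)}{\Gamma(n-\rho)}
=\frac{H(\rho)}{\rho H'(\rho)}\prod_{k=1}^{m}\Bigl(1-\frac\rho k\Bigr)^{-1},\label{F}\\
R_n(z)&:=\sum_{i=1}^\infty w_i(z)B(r_i(z),n).\label{R}
\end{align}
The function $F_n$ is smooth on $(-\infty,1)$ with $F_n(0)=1$, so \eqref{FR} holds also at $z=0$.

\begin{proof}[Proof of Theorem~\ref{Tmgf}]
For $z<1$ and $i\ge1$ we have $r_i(z)>\sigma_*$. By \eqref{Q}, therefore, $0<R_n(z)\le Q_n(\sigma_*)R_2(z)$.

We claim that $|z|R_2(z)\le1$. If $0\le z<1$, this holds because $R_2(z)\le\sum_{i\ge1}1/(i(i+1))=1$. If $z<0$, then $F_2(z)>0$, so \eqref{FR} gives $|z|R_2(z)\le\E[e^{zD_2}]\le1$. Thus $|zR_n(z)|\le Q_n(\sigma_*)$ for all $z<1$, which proves \eqref{mgf1}.

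The function $C(z)=\Gamma(1-\rho)H(\rho)/(\rho H'(\rho))$ is positive and continuous. Also $\Gamma(n)/\Gamma(n-\rho)=n^\rho(1+O(1/n))$ uniformly for $|\rho|\le1$, by Stirling's formula. Hence \eqref{mgf2} follows from \eqref{mgf1}.
\end{proof}

\subsection{The variance}\label{SSvar}

\begin{proof}[Proof of Theorem~\ref{Tvar}]
We first estimate $R_n'$. By \eqref{H},
\[
|H''(x)|\le2\sum_{k\ge1}|k+x|^{-3}\le2H'(x)^{3/2}.
\]
So for $i\ge1$ we have $|r_i'(z)|=w_i(z)\le1$ and $|w_i'(z)|=|H''(-r_i(z))|\,w_i(z)^3\le2$. By \eqref{beta}, $|\partial_rB(r,n)|\le h_nB(r,n)$ for $r\ge1$. The derivative of the $i$th term of \eqref{R} is therefore at most $(2+h_n)B(r_i(z),n)$ in absolute value. This is at most $(2+h_n)/(i(i+1))$ for all $z$, so we may differentiate \eqref{R} term by term. Then \eqref{tail} gives
\[
R_n(0)=O(n^{-r_1}),\qquad R_n'(0)=O(n^{-r_1}\log n).
\]

Comparing the Taylor expansions of the two sides of \eqref{FR} to second order, we find $\E[D_n]=F_n'(0)-R_n(0)$ and $\E[D_n^2]=F_n''(0)-2R_n'(0)$. In particular $F_n'(0)=O(\log n)$, and so
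\begin{equation}\label{varF}
\var[D_n]=(\log F_n)''(0)+O(n^{-r_1}\log n).
\end{equation}

Put $a:=\zeta(3)/\zeta(2)$ and $b:=\zeta(4)/\zeta(2)=\frac25\zeta(2)$. For fixed $n$, \eqref{F} and \eqref{Htaylor} give
\begin{align*}
\log F_n(z)&=(h_m+a)\rho+\tfrac12\bigl(h_m^{(2)}+3a^2-4b\bigr)\rho^2+O(\rho^3),\\
\rho&=\frac z{\zeta(2)}+\frac{az^2}{\zeta(2)^2}+O(z^3).
\end{align*}
Hence
\begin{align*}
(\log F_n)''(0)&=\frac{2ah_m+5a^2+h_m^{(2)}-4b}{\zeta(2)^2}\\
&=\frac{2\zeta(3)}{\zeta(2)^3}h_{n-1}+\frac{5\zeta(3)^2}{\zeta(2)^4}
-\frac{18}{5\pi^2}-\frac{\psi'(n)}{\zeta(2)^2}.
\end{align*}
Since $r_1>1$, \eqref{var} follows from \eqref{varF}, \eqref{hasy} and \eqref{pasy}.
\end{proof}

\section{Final remarks}

\textbf{1.} The constant $c_0$ occurs in both \eqref{Dasy} and \eqref{Lasy}, as was noticed in \cite{AJ4}. There is an exact identity behind this. Since $\binom mj-\binom{m-1}j=\frac jm\binom mj$, formulas \eqref{Dalt} and \eqref{Lalt} give
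\[
\E[L_n]-\E[L_{n-1}]=\frac{\E[D_n]}{n-1},\qquad n\ge2 .
\]

\textbf{2.} Our argument concerns only the finite chain, and says nothing about the limit tree studied in \cite{AJ4,CMS}. It also depends on locating every zero of $H_N$ by a change of sign. For the beta-splitting models with $\beta>0$, the analogue of $H$ can have non-real zeros \cite{CMS}, and the argument does not apply as it stands.

\end{document}
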